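\documentclass{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\ov}{\overline}
\newcommand{\uchi}{\underline{\chi}}
\newcommand{\ueta}{\underline{\eta}}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}

\title{Fourier transform of monomial sheaves and leading coefficients of
$L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

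\centerline{\sc Introduction}

\bigskip

This note is concerned with the main theorem of the paper \cite{KP} of
Kazhdan and Polishchuk, a finite field counterpart of a result of
\cite{EKP}. An expression
$$\psi\Big(a\prod_{i=1}^k x_i^{n_i}\Big)\prod_{i=1}^k\chi_i(x_i),$$
with $\psi$ an additive and $\chi_i$ multiplicative characters of $\F_q$,
defines a simple perverse sheaf on $\A^k$. Theorem 4.1.3 of \cite{KP} says
that under a linear relation between certain divisors the Fourier transform
of this sheaf is another sheaf of the same kind, tensored with an explicit
one-dimensional Galois module $V$. We give a short proof of the full
statement, including the formula for $V$.

The proof in \cite{KP} describes the divisors by generators and relations,
and then quotes the Hasse--Davenport product formula to turn each relation
into an identity between Gauss sums. These identities are fed into a
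criterion formulated in a quotient of a Grothendieck group, and the criterion
is checked in several cases, according to the sum and the greatest common
divisor of the $n_i$. A second argument is outlined in section 4.2 of
\cite{KP}. It rests on the theory of hypergeometric sheaves
(\cite{K1}, \cite{K2}, \cite{GL}) and works over $\ov{\F}_q$, so it does not
determine $V$. We know of no other proof. Later work on identities between
Gauss sums, such as \cite{RL}, uses the same theory, while \cite{OY} derives
the product formula from isomorphisms of motives.

Our proof uses neither the presentation of the group of divisors, nor the
product formula, nor hypergeometric sheaves, and it has no separate cases.
In section \ref{four-sec} we show that it is enough to compute the transform
of the extension by zero, up to an error term invariant under multiplication
by $M$-th powers for some $M$. In section \ref{gauss-sec} we observe that a
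relation between divisors is an identity between products of $L$-functions.
These are polynomials, and their leading coefficients give the required
identity between Gauss sums, with the product formula as a special case.
In section \ref{main-sec} the theorem follows by comparing two expansions in
multiplicative characters. Section \ref{norm-sec}, which is not needed for
the main theorem, extends the proof to the version with norms.

Several ideas are borrowed. From \cite{KP} we take the divisors and the
normalized Gauss sums $f_{\chi,n}$, the plan of testing trace functions
against multiplicative characters, and the way sheaves on the coordinate
hyperplanes are discarded. Obtaining relations between Gauss sums from
$L$-functions goes back to Davenport and Hasse \cite{DH}; see also
\cite{Sch}, \cite{W}, \cite{St} for direct proofs of their relations.
Lemma \ref{lead} is a computation of this classical type and we claim no
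novelty for it. What we add is its application to an arbitrary relation
between divisors, and the treatment of the error term in Lemma \ref{crit}.

\medskip

\noindent
{\it Notation}. We fix a field $\F_q$ of characteristic $p$, a non-trivial
additive character $\psi$ of $\F_q$, a prime $l\neq p$ and an isomorphism
$\ov{\Q}_l\simeq\C$. The letter $E$ stands for a finite extension of $\F_q$
in $\ov{\F}_q$, $Q$ is its cardinality, and $E_r$ is its extension of degree
$r$. Characters are extended to larger fields by the trace or by the norm,
and keep their names. Thus the character groups $X(E)$ of the groups $E^*$
are embedded in one another, and we denote their union by $X$. A
{\it constituent} is a Jordan--H\"older factor. Statements of \cite{KP} are
numbered as in the arXiv version.

\section{Fourier transform}\label{four-sec}

\subsection{Standard facts}\label{facts}

Let $T=\G_m^k$ and let $j:T\to\A^k$ be the inclusion. We write $L_\psi$ and
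$L_\chi$ for the Artin--Schreier and Kummer sheaves, and $t_A$ for the trace
function of a complex $A$ on $E$-points. The Fourier--Deligne transform on
$\A^k$ is
$$\FF(A)=Rp_{2!}\big(p_1^*A\otimes L_\psi(\lan x,y\ran)\big)[k],
\qquad\text{so that}\qquad
t_{\FF(A)}(y)=(-1)^k\sum_{x\in E^k}t_A(x)\psi(\lan x,y\ran).$$
We use the following properties of perverse sheaves over $\F_q$.

\begin{itemize}
\item[(a)] $\FF$ is an exact autoequivalence of the category of perverse
sheaves on $\A^k$ (\cite{La}, 1.3.2.3).
\item[(b)] Perverse sheaves have finite length. Two of them with equal trace
functions over every $E$ have the same constituents (\cite{BBD}, 4.3.1;
\cite{La}, 1.1.2).
\item[(c)] If $K$ is a simple perverse sheaf on $T$, then $j_!K$ is perverse,
$j_{!*}K$ is a constituent of it, and the other constituents are supported
outside $T$. The functor $j^*$ is exact. If $A$ is simple and $j^*A\neq0$,
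then $j^*A$ is simple and $A\simeq j_{!*}j^*A$ (\cite{BBD}, 1.4.23--1.4.26,
4.1.3).
\item[(d)] Pull-back along a projection $S\times T\to S$, shifted by $k$, is
exact on perverse sheaves and takes simple ones to simple ones
(\cite{BBD}, 4.2.4--4.2.6).
\end{itemize}

\subsection{Gauss sums}

For $\la\in X(E)$ put $g(\la)=g_E(\la)=\sum_{x\in E^*}\psi(x)\la(x)$. Then
\begin{equation}\label{refl}
g(1)=-1,\qquad g(\la)g(\la^{-1})=\la(-1)Q\quad\text{for }\la\neq1.
\end{equation}
In particular no Gauss sum vanishes. For $u\in E^*$ and $\mu\in X(E)$, a
change of variable and the orthogonality of characters give
\begin{equation}\label{scale}
\sum_{x\in E^*}\psi(ux)\mu(x)=g(\mu)\mu(u)^{-1},
\end{equation}
\begin{equation}\label{mellin}
\psi(u)\mu(u)=\frac{1}{Q-1}\sum_{\la\in X(E)}g(\mu\la^{-1})\la(u).
\end{equation}
For $\chi\in X(\F_q)$ let
$G(\chi)=H^1_c(\G_m\otimes\ov{\F}_q,L_\psi\otimes L_\chi)$. This Galois
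module is one-dimensional, and the geometric Frobenius of $E$ acts on it by
$-g_E(\chi)$ (\cite{De}, \S4).

\subsection{A criterion}

Call a smooth sheaf of rank one on $T$ {\it wild} if its restriction to each
of the $k$ factors $\G_m\subset T$ is wildly ramified at $0$ or at $\infty$.

\begin{lem}\label{crit}
Let $K$ be a simple perverse sheaf on $T$, let $K'=L[k]$ with $L$ wild, and
put $P=j^*\FF(j_!K)$. Suppose that there is an integer $M>0$ prime to $p$
such that over every $E$ the function $R=t_P-t_{K'}$ satisfies
$$R(ys^M)=R(y)\qquad\text{for all }y,s\in T(E).$$
Then $\FF(j_{!*}K)\simeq j_{!*}K'$.
\end{lem}

\begin{proof}
Define $\pi,\rho:T\times T\to T$ by $\pi(y,s)=y$ and $\rho(y,s)=ys^M$. They
differ by an automorphism of $T\times T$, so (d) applies to both. By
hypothesis the perverse sheaves
$$(\rho^*P\oplus\pi^*K')[k]\qquad\text{and}\qquad
(\pi^*P\oplus\rho^*K')[k]$$
have equal trace functions, hence the same constituents. The simple sheaves
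$\rho^*K'[k]$ and $\pi^*K'[k]$ are not isomorphic, because on $\{1\}\times T$
the sheaf $\rho^*L$ is wild and $\pi^*L$ is geometrically constant. Therefore
$\rho^*K'[k]$ is a constituent of $\rho^*P[k]$. By (d) it is isomorphic to
$\rho^*A[k]$ for a constituent $A$ of $P$. Restricting to $s=1$ we get
$K'\simeq A$.

By (a) and (c) it follows that $K'\simeq j^*\FF(A')$ for a constituent $A'$
of $j_!K$. Suppose that $A'$ is supported outside $T$. Being simple, it is
then supported on a hyperplane $x_i=0$. There the kernel
$L_\psi(\lan x,y\ran)$ does not involve $y_i$, so $\FF(A')$ is a pull-back
along the projection forgetting $y_i$. This is impossible since $L$ is wild.
Hence $A'=j_{!*}K$. Thus $\FF(j_{!*}K)$ is simple and restricts to $K'$ on
$T$, and (c) finishes the proof.
\end{proof}

\section{Identities between Gauss sums}\label{gauss-sec}

\subsection{Leading coefficient of an $L$-function}

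For an integer $n$ prime to $p$ and $\mu\in X(E)$ put
$$Z_{n,\mu}(z)=\exp\Big(\sum_{r\ge1}\frac{z^r}{r}
\sum_{x\in E_r^*}\psi(x^n)\mu(x)\Big).$$
The substitution $x\mapsto x^{-1}$ shows that $Z_{n,\mu}=Z_{-n,\mu^{-1}}$.

\begin{lem}\label{lead}
For $d>0$ prime to $p$ the series $Z_{d,\mu}$ is a polynomial of degree $d$.
Its leading coefficient is $C\,\mu((-1)^{d-1}d)^{-1}g(\mu)$, where $C\neq0$
does not depend on $\mu$.
\end{lem}

\begin{proof}
For a polynomial
$u=1+c_1t+\dots+c_rt^r=\prod_{i=1}^r(1-\alpha_it)\in E[t]$ of degree $r$ put
$$\theta(u)=\psi\Big(\sum_i\alpha_i^d\Big),\qquad
w(u)=\theta(u)\,\mu\Big(\prod_i\alpha_i\Big)=\theta(u)\,\mu((-1)^rc_r).$$
The function $w$ is multiplicative. Irreducible $u$ correspond to Galois
orbits in $\ov{\F}_q^{\,*}$ over $E$, so grouping the points $x$ into orbits
gives
$$Z_{d,\mu}(z)=\prod_{u\text{ irreducible}}(1-w(u)z^{\deg u})^{-1}
=\sum_u w(u)z^{\deg u}.$$
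The sum $\sum_i\alpha_i^d$ is the coefficient of $t^d$ in $-tu'/u$. It
therefore equals $-dc_d+h(c_1,\dots,c_{d-1})$ for a universal polynomial $h$.
If $r>d$, summation over $c_d\in E$ shows that the coefficient of $z^r$
vanishes. The coefficient of $z^d$ is
$$C\sum_{c\in E^*}\psi(-dc)\mu((-1)^dc),\qquad\text{where }
C=\sum_{c_1,\dots,c_{d-1}\in E}\psi(h(c_1,\dots,c_{d-1})).$$
By (\ref{scale}) this is the stated value.

It remains to see that $C\neq0$. Let $U$ be the multiplicative group of
polynomials with constant term $1$ modulo $t^{d+1}$. Then $\theta$ is a
character of $U$, non-trivial on the subgroup $U_0=1+Et^d$, and $C$ is the
sum of $\theta(u)$ over the $u\in U$ with $c_d(u)=0$. Hence
$$|C|^2=\sum_{v\in U}\theta(v)\,\nu(v),\qquad
\nu(v)=\#\{u\in U: c_d(u)=c_d(uv)=0\}.$$
For $v\notin U_0$ the condition $c_d(uv)=0$ is a non-constant affine equation
in $c_1(u),\dots,c_{d-1}(u)$, so $\nu(v)=Q^{d-2}$. These $v$ contribute $0$,
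since $\theta$ sums to zero both on $U$ and on $U_0$. For $v\in U_0$ we have
$\nu(v)=0$ unless $v=1$. Thus $|C|^2=\nu(1)=Q^{d-1}$.
\end{proof}

\subsection{From divisors to Gauss sums}

A divisor is an element of the free abelian group on the set $X$. Following
\cite{KP}, for $\chi\in X$ and $n$ prime to $p$ we put
$$D_{\chi,n}=\sgn(n)\sum_{\xi\in X:\ \xi^n=\chi}(\xi).$$

\begin{prop}\label{gauss}
Let $(\chi_i,n_i)$ be a finite family, with $\chi_i\in X(E)$ and $n_i$ prime
to $p$, such that $\sum_iD_{\chi_i^{-1},n_i}=0$. Then the number of $i$ with
$\chi_i=1$ is even, say $2e$, and
$$\prod_i g(\chi_i\la^{n_i})=Q^e\prod_i\la(n_i^{n_i})\,g(\chi_i)$$
for every $\la\in X(E)$ such that all the characters $\chi_i\la^{n_i}$ are
non-trivial.
\end{prop}

\begin{proof}
Let $\la,\chi\in X(E)$ be arbitrary. Expand $\psi(x^n)\la(x^n)$ by
(\ref{mellin}) over $E_r$, multiply by $\chi(x)$ and sum over $x$. This gives
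\begin{equation}\label{power}
\sum_{x\in E_r^*}\psi(x^n)(\chi\la^n)(x)
=\sum_{\xi\in X(E_r):\ \xi^n=\chi^{-1}}g_{E_r}(\la\xi^{-1}).
\end{equation}
Up to the factor $\sgn(n)$, the right side is the value at $D_{\chi^{-1},n}$
of an additive function on divisors: the one sending $(\xi)$ to
$g_{E_r}(\la\xi^{-1})$ if $\xi\in X(E_r)$, and to $0$ otherwise. So the
hypothesis implies
\begin{equation}\label{Lid}
\prod_{n_i>0}Z_{n_i,\,\chi_i\la^{n_i}}
=\prod_{n_i<0}Z_{-n_i,\,\chi_i^{-1}\la^{-n_i}}.
\end{equation}
Put
$$f_{\chi,n}(\la)=\frac{g(\chi\la^n)}{\la(n^n)\,g(\chi)}.$$
For $d>0$, Lemma \ref{lead} and the equality $((-1)^{d-1}d)^d=d^d$ show that
$f_{\chi,d}(\la)$ is the ratio of the leading coefficients of
$Z_{d,\chi\la^d}$ and $Z_{d,\chi}$. Taking leading coefficients in
(\ref{Lid}), first for $\la$ and then for the trivial character, and
dividing, we obtain
\begin{equation}\label{fid}
\prod_{n_i>0}f_{\chi_i,n_i}(\la)=\prod_{n_i<0}f_{\chi_i^{-1},-n_i}(\la).
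\end{equation}
If $\chi\la^n\neq1$, then (\ref{refl}) and $n^n(-n)^{-n}=(-1)^n$ give
$$f_{\chi,n}(\la)\,f_{\chi^{-1},-n}(\la)
=\frac{\chi(-1)Q}{g(\chi)g(\chi^{-1})}
=\begin{cases}1,&\chi\neq1,\\ Q,&\chi=1.\end{cases}$$
Hence $\prod_if_{\chi_i,n_i}(\la)=Q^e$, where $e$ is the number of $i$ with
$\chi_i=1$ and $n_i<0$. Finally, the coefficient of $(1)$ in the hypothesis
shows that there are also exactly $e$ indices with $\chi_i=1$ and $n_i>0$.
\end{proof}

\begin{rem}
Let $n$ be a positive divisor of $Q-1$. For the family made of $(1,n)$ and
the pairs $(\xi,-1)$ with $\xi^n=1$, the identity (\ref{fid}) reads
$f_{1,n}=\prod_{\xi^n=1}f_{\xi,1}$. This is the Hasse--Davenport product
formula.
\end{rem}

\section{Identities with the Fourier transform}\label{main-sec}

\subsection{Main theorem}

Let $n=(n_1,\dots,n_k)$ be integers prime to $p$, let
$\chi_1,\dots,\chi_k\in X(\F_q)$ and $a\in\F_q^*$. We abbreviate
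$$x^n=\prod_ix_i^{n_i},\qquad \uchi(x)=\prod_i\chi_i(x_i),\qquad
L_{\uchi}=L_{\chi_1}\boxtimes\dots\boxtimes L_{\chi_k},\qquad
N=\prod_in_i^{n_i}\in\F_q^*,$$
and we put
$$F^n_{\uchi}(a)=j_{!*}\big(L_\psi(ax^n)\otimes L_{\uchi}[k]\big).$$

\begin{thm}[\cite{KP}, Theorem 4.1.3]\label{main}
Suppose that $\eps=\pm1$, $\chi\in X(\F_q)$ and $b\in\F_q^*$ satisfy
\begin{equation}\label{hyp}
(1)+\eps\,(\chi^{-1})=\sum_iD_{\chi_i^{-1},n_i},\qquad
ab^{\eps}=-\eps N^{-1}.
\end{equation}
Then the number of trivial characters among $\chi,\chi_1,\dots,\chi_k$ is
odd, say $2m+1$, and over $\F_q$ there is an isomorphism
$$\FF(F^n_{\uchi}(a))\simeq V\otimes F^{\eps n}_{\ueta}(b),$$
where $\eta_i=\chi^{n_i}\chi_i^{-1}$ and
$$V=G(\chi^{-\eps})\otimes\Big(\bigotimes_iG(\chi_i)\Big)\otimes
(L_{\chi^{\eps}})_{-b}(-m).$$
\end{thm}

Here $(L_{\chi^\eps})_{-b}$ is the stalk at $-b$, and the Tate twist $(-m)$
multiplies the Frobenius of $E$ by $Q^m$. The values $\eps=1$ and $\eps=-1$
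give parts (i) and (ii) of the statement in \cite{KP}. The condition
$\sum n_i=1+\eps$ imposed there follows from (\ref{hyp}) by taking degrees,
and the conditions involving $\gcd(n_1,\dots,n_k)$ will not be needed.

\begin{proof}
The first relation in (\ref{hyp}) says that the family
\begin{equation}\label{family}
(\chi_1,n_1),\ \dots,\ (\chi_k,n_k),\quad(1,-1),\quad(\chi^{-\eps},-\eps)
\end{equation}
satisfies the hypothesis of Proposition \ref{gauss}. This gives the assertion
on parity, with $e=m+1$. We shall apply Lemma \ref{crit} to
$$K=L_\psi(ax^n)\otimes L_{\uchi}[k],\qquad
K'=V\otimes L_\psi(by^{\eps n})\otimes L_{\ueta}[k],\qquad
M=(q-1)\prod_i|n_i|.$$
The sheaf $K'[-k]$ is wild because the $n_i$ are prime to $p$.

Fix $E$ and put $\Gamma(\la)=\prod_ig(\chi_i\la^{n_i})$ for $\la\in X(E)$.
Let $y\in T(E)$. Expanding $\psi(ax^n)$ by (\ref{mellin}) and summing over
each $x_i$ by (\ref{scale}), we find for $P=j^*\FF(j_!K)$ that
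\begin{equation}\label{tP}
t_P(y)=\sum_{x\in T(E)}\psi(ax^n+\lan x,y\ran)\uchi(x)
=\frac{\uchi(y)^{-1}}{Q-1}\sum_\la g(\la^{-1})\,\Gamma(\la)\,\la(ay^{-n}).
\end{equation}
On the other hand, the Frobenius of $E$ acts on $V$ by
$(-1)^{k+1}Q^m\chi^\eps(-b)g(\chi^{-\eps})\Gamma(1)$. Setting
$u=by^{\eps n}$, we have $\ueta(y)=\chi^\eps(u/b)\uchi(y)^{-1}$, and so
$$t_{K'}(y)=c\,\uchi(y)^{-1}\psi(u)\chi^\eps(u),\qquad
c=-Q^m\chi(-1)\,g(\chi^{-\eps})\,\Gamma(1).$$
Expand $\psi(u)\chi^\eps(u)$ by (\ref{mellin}), with $\la^{-\eps}$ in place
of $\la$. By (\ref{hyp}) we have $u^{-\eps}=-\eps N\cdot ay^{-n}$, so
\begin{equation}\label{tK}
t_{K'}(y)=\frac{\uchi(y)^{-1}}{Q-1}\sum_\la
c\,\la(-\eps N)\,g((\chi\la)^\eps)\,\la(ay^{-n}).
\end{equation}

Suppose that $\la^M\neq1$. Then $\la$, $\chi\la$ and all the
$\chi_i\la^{n_i}$ are non-trivial, and Proposition \ref{gauss} for the
family (\ref{family}) gives
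$$\Gamma(\la)\,g(\la^{-1})\,g((\chi\la)^{-\eps})
=-Q^{m+1}\la(\eps N)\,g(\chi^{-\eps})\,\Gamma(1)
=c\,Q\,\chi(-1)\,\la(\eps N).$$
Since $g((\chi\la)^{-\eps})\,g((\chi\la)^{\eps})=(\chi\la)(-1)Q$, this means
that the terms indexed by $\la$ in (\ref{tP}) and (\ref{tK}) are equal.
Therefore $t_P-t_{K'}$ is a linear combination of the characters
$y\mapsto\uchi(y)^{-1}\la(y^{-n})$ with $\la^M=1$. All of them are trivial on
$M$-th powers, so Lemma \ref{crit} applies and proves the theorem.
\end{proof}

\subsection{Example}

Let $\xi\in X(\F_q)$ have order $3$, and take $n=(3,-1)$,
$(\chi_1,\chi_2)=(1,\xi)$, $a=1$. Then
$\sum_iD_{\chi_i^{-1},n_i}=(1)+(\xi^{-1})$ and $N=-27$. Thus $\eps=1$,
$\chi=\xi$, $b=1/27$, $m=0$ and $(\eta_1,\eta_2)=(1,\xi)$. The Frobenius of
$\F_q$ acts on $V$ by $g(\xi^{-1})g(\xi)\xi(-1/27)=q$, and we recover
example 2 in section 4.3 of \cite{KP}:
$$\FF(F^{3,-1}_{1,\xi}(1))\simeq F^{3,-1}_{1,\xi}(1/27)(-1).$$

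\section{The version with norms}\label{norm-sec}

\subsection{Gauss sums over several fields}

\begin{prop}\label{gaussnorm}
Let $\chi_i\in X(E_{d_i})$ and integers $n_i$ prime to $p$ satisfy
$$\sum_i\sum_{v=0}^{d_i-1}D_{\chi_i^{-Q^v},n_i}=0.$$
Then the sum of the $d_i$ with $\chi_i=1$ is even, say $2e$, and for every
$\la\in X(E)$ such that all the $\chi_i\la^{n_i}$ are non-trivial one has
$$\prod_ig_{E_{d_i}}(\chi_i\la^{n_i})
=Q^e\prod_i\la(n_i^{n_id_i})\,g_{E_{d_i}}(\chi_i).$$
\end{prop}

\begin{proof}
The case $d=1$ of Lemma \ref{lead} is the lifting formula
$-g_{E_r}(\mu)=(-g_E(\mu))^r$. Consequently, if $\chi_i\in X(E_{d'})$ for a
divisor $d'$ of $d_i$, we may replace $\chi_i$ by $d_i/d'$ copies of itself
over $E_{d'}$ without changing the hypothesis or the conclusion. So we may
assume that $\chi_i\in X(E_r)$ only when $d_i$ divides $r$.

For any $\la\in X(E)$ let $Z_i$ be the series $Z_{n_i,\chi_i\la^{n_i}}$
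formed over $E_{d_i}$. The coefficient of $z^r/r$ in $\log Z_i(z^{d_i})$ is
$$\sum_{v=0}^{d_i-1}\ \sum_{\xi\in X(E_r):\ \xi^{n_i}=\chi_i^{-Q^v}}
g_{E_r}(\la\xi^{-1}).$$
Indeed, both quantities vanish unless $d_i$ divides $r$. If it does, the
inner sum is independent of $v$, because $\la^Q=\la$ and
$g_{E_r}(\mu^Q)=g_{E_r}(\mu)$, and the claim follows from (\ref{power}).
Hence $\prod_{n_i>0}Z_i(z^{d_i})=\prod_{n_i<0}Z_i(z^{d_i})$. From this point
the proof of Proposition \ref{gauss} goes through unchanged, with the $i$-th
factor computed over $E_{d_i}$.
\end{proof}

\subsection{Fourier transform on an \'etale algebra}

Let $B=\prod_i\F_{q^{d_i}}$, viewed as an affine space of dimension
$k=\sum d_i$ over $\F_q$ with the pairing $\lan x,y\ran=\Tr(xy)$, and let $T$
be its torus of units. For $\chi_i\in X(\F_{q^{d_i}})$ and $n_i$ prime to $p$
we now put
$$x^n=\prod_i\Nm(x_i)^{n_i},\qquad\uchi(x)=\prod_i\chi_i(x_i),\qquad
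N=\prod_in_i^{n_id_i},$$
and define $F^n_{\uchi}(a)$ as before, with $L_{\uchi}$ the rank one sheaf on
$T$ attached to $\uchi$. Let
$G(\uchi)=H^k_c(T\otimes\ov{\F}_q,L_\psi(\Tr x)\otimes L_{\uchi})$. By the
K\"unneth formula and the trace formula this space is one-dimensional, and the
Frobenius of $E$ acts on it by
$(-1)^k\sum_{x\in T(E)}\psi(\Tr x)\uchi(x)$.

\begin{thm}[\cite{KP}, Theorem 5.2.2]\label{norm}
Suppose that $\eps=\pm1$, $\chi\in X(\F_q)$ and $a,b\in\F_q^*$ satisfy
$$(1)+\eps\,(\chi^{-1})=\sum_id_iD_{\chi_i^{-1},n_i},\qquad
ab^\eps=-\eps N^{-1}.$$
Then $\FF(F^n_{\uchi}(a))\simeq V\otimes F^{\eps n}_{\ueta}(b)$, where
$\ueta(y)=\chi(y^n)\uchi(y)^{-1}$ and
$$V=G(\chi^{-\eps})\otimes G(\uchi)\otimes(L_{\chi^\eps})_{-b}(-m).$$
Here $2m+1$ is the number of trivial characters among $\chi$ and the
$\chi_i$, each $\chi_i$ being counted $d_i$ times.
\end{thm}

\begin{proof}
Over $\ov{\F}_q$ the pair $T\subset B$ and the pairing become the standard
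ones, and we define wildness there. Lemma \ref{crit} then remains true. The
only change in its proof is that, if $A'$ is supported outside $T$, we first
pass to $\ov{\F}_q$ and replace $A'$ by the constituent of its base change
whose transform restricts to $K'$.

Averaging the relation between divisors over the powers of $\xi\mapsto\xi^q$
gives
$$(1)+\eps\,(\chi^{-1})=\sum_i\sum_{v=0}^{d_i-1}D_{\chi_i^{-q^v},n_i}.$$
The algebra $B\otimes E$ is a product of fields. The characters induced by
$\uchi$ on these fields, each listed with its conjugates under the Galois
group of its field over $E$, are precisely the $\chi_i^{q^v}$ with
$0\le v<d_i$. So Proposition \ref{gaussnorm} applies to these characters
together with the pairs $(1,-1)$ and $(\chi^{-\eps},-\eps)$ over $E$. Use it
in place of Proposition \ref{gauss}, and put
$$\Gamma(\la)=\sum_{x\in T(E)}\psi(\Tr x)\uchi(x)\la(x^n),\qquad
M=|B^*|\prod_i|n_i|.$$
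Then every formula in the proof of Theorem \ref{main} from (\ref{tP}) onwards
holds as written, and Lemma \ref{crit} concludes the proof.
\end{proof}

\begin{rem}
For $\eps=-1$ the arXiv version of \cite{KP} prints the condition on $a$ and
$b$ in Theorem 5.2.2 as $a/b=N$. Comparison with the split case, Theorem
4.1.3 there, shows that $a/b=N^{-1}$ is meant.
\end{rem}

\end{document}
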